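\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\barx}{\bar X}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}

\title{A Sharp Fluid Limit for the X Model\\ Under Arbitrary Loads and Queue Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish a many-server fluid limit, with an error of exact order $n^{-1/2}$, for the Markovian X model under the fixed-queue-ratio-with-thresholds (FQR-T) control. The limit theorem of Perry and Whitt assumes a constant overload, full service pools, restricted initial states and rational queue ratios. They conjectured that rationality is unnecessary. We prove that conjecture, and we also allow idle agents and general time-varying arrival rates. From every initial state, the scaled process has sub-Gaussian deviations from an explicit family of fluid paths, and simple conditions identify the limit. During a persistent overload the convergence is uniform in time. For fixed staffing, we also prove the fluid limit for the control with release thresholds, which had been left open. The main tool is a pathwise Lipschitz estimate, which replaces the steady-state analysis of the fast process.
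\end{abstract}

\noindent\emph{Key words:} many-server queues; averaging principle; fluid limit; rate of convergence; overload control.

\section{Introduction.}

In this paper we prove a \emph{functional weak law of large numbers} (FWLLN), with the optimal rate of convergence, for the X call-center model under the \emph{fixed-queue-ratio-with-thresholds} (FQR-T) control. The model consists of two many-server queues that normally work separately. When one queue becomes too long relative to the other, the control lets the other pool help, so as to restore a target ratio. Our results hold for all real ratios and all loads.

\subsection{The Earlier Papers.}

Perry and Whitt introduced FQR-T in \cite{PW09}. In \cite{PW11a} they proposed a three-dimensional \emph{ordinary differential equation} (ODE) for the overloaded system, and they analyzed it in \cite{PW11b}. The ODE expresses an \emph{averaging principle} (AP): it involves a steady-state probability $\pi_{12}$ of a \emph{fast-time-scale process} (FTSP).

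The corresponding FWLLN is Theorem 4.1 of \cite{PW13}. It assumes constant arrival rates that overload both pools once sharing starts, an initial state in a specified region with both pools full, and rational queue ratios. Rationality makes the FTSP a quasi-birth-and-death process, and \S3.4 of \cite{PW13} conjectures that it can be dropped. The central limit theorem in \cite{PW14} retains these assumptions, and applies while the FTSP is positive recurrent.

In \cite{PW15} the authors added release thresholds, obtaining the FQR-ART control. They proposed a time-varying fluid model for it and left the FWLLN open. In \cite{PW16} they proved a FWLLN for FQR-ART along oscillating paths, where no averaging takes place.

\subsection{Overview.}

We improve Theorem 4.1 of \cite{PW13} in four ways.
\begin{enumerate}
\item The ratios are arbitrary, the arrival rates may vary in time, and no overload is assumed. The probability $\pi_{12}$ has a closed form (\S\ref{secAP} and Theorem \ref{thFWLLN}).
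\item The error is of exact order $n^{-1/2}$, across all changes of regime. Nonasymptotic bounds hold from every initial state (Theorem \ref{thBound}).
\item In a persistent overload, the approximation holds on $[0,T_n]$ if and only if $T_n$ is subexponential in $n$. The marginal distributions converge uniformly on $[0,\infty)$, at rate $n^{-1/2}$ except on one critical surface of parameters (Theorem \ref{thLong}).
\item With fixed staffing, the FWLLN and its rate hold for FQR-ART (Theorem \ref{thART}).
\end{enumerate}
It is necessary to allow for idleness. Example \ref{exIdle} shows that the assumptions of \cite{PW13} do not always keep pool 2 full, so the theorem there needs a correction, which our limit supplies.

\subsection{Literature.}

The main proof in \cite{PW13} uses the occupation measures of Hunt and Kurtz \cite{HK94}. We instead treat the fluid model as a differential inclusion, and our formula for $\pi_{12}$ is Filippov's convex combination \cite{F88}. General theorems on convergence of Markov chains to differential inclusions are given in \cite{B16,GG12,RS13}, with error bounds in \cite{GG12} under a one-sided Lipschitz condition. These theorems do not determine the direction of sharing under FQR-T, because that depends on events invisible in fluid scale.

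Our comparison lemma adapts the last-exit argument familiar from the one-dimensional reflection map; see \cite{W02} for that map. The martingale representation is standard \cite{EK86,PTW07}. The Lyapunov function in \S\ref{secLong} draws on the classical methods of Krasovskii and Popov; see \cite{K02}. Stability of the ODE with full pools is studied in \cite{PW11b}, but we do not use those results.

\section{Preliminaries.}\label{secModel}

In this section we specify the model and the control, and then fix notation. Throughout, the pair $(i,j)$ is $(1,2)$ or $(2,1)$.

\subsection{The Queueing Model and the Control.}

In system $n$, class-$i$ customers arrive in a Poisson process with rate $n\lm_i(t)$, and each waiting customer abandons at rate $\theta_i>0$. Pool $j$ has $nm_j$ agents, who serve class $j$ at rate $\mu_{jj}>0$ and class $i$ at rate $\mu_{ij}>0$. Service and patience times are exponential, and all primitives are independent. Let $Q_i$ be the length of queue $i$. Let $Z_{jj}$ and $Z_{ij}$ be the numbers of class-$j$ and class-$i$ customers in service in pool $j$.

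The control has real ratios $r\equiv r_{12}\ge r_{21}>0$, activation thresholds $nk_{ij}$ and release thresholds $n\tau_{ij}$. Put
\[
D_{12}\equiv Q_1-nk_{12}-r_{12}Q_2,\qquad D_{21}\equiv r_{21}Q_2-nk_{21}-Q_1 .
\]
A pool-$j$ agent who completes a service takes a class-$i$ customer if $D_{ij}>0$ and $Z_{ji}\le n\tau_{ji}$. Otherwise the agent takes a class-$j$ customer, or idles if none is waiting. An arrival enters service in its own pool if an agent is idle there, and joins the queue otherwise.

With $\tau_{12}=\tau_{21}=0$ and $Z_{12}(0)Z_{21}(0)=0$, this is FQR-T as represented in Theorem 5.1 of \cite{PW13}. With positive release thresholds we call it FQR-ART, following \cite{PW15}.

\subsection{Scaling and Notation.}

No customer waits while an agent of its own pool is idle, and we assume this at time $0$ too. Let $Y_j$ be $Q_j$ minus the number of idle agents in pool $j$. The scaled state is
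\[
\barx^n\equiv n^{-1}(Y_1,Y_2,Z_{12},Z_{21}).
\]
For $x=(y_1,y_2,z_{12},z_{21})$ we write
\[
q_j\equiv y_j^+,\qquad z_{jj}\equiv m_j-y_j^--z_{ij},\qquad \sigma_j(x)\equiv\mu_{jj}z_{jj}+\mu_{ij}z_{ij}.
\]
The state space consists of the $x$ for which all four $z$'s are nonnegative. The six-dimensional process of \cite{PW13} is thus a Lipschitz function of $\barx^n$.

We call $p\equiv(\lm_i(\cdot),m_j,k_{ij},\tau_{ij})$ the \emph{data}. Let $|\cdot|$ be the maximum norm and $\|x\|_T\equiv\sup_{t\le T}|x(t)|$. The distance $|p-p'|$ is $\sum_i\|\int_0^\cdot(\lm_i-\lm_i')\|_T$ plus the distance between the remaining parameters. For some constant $K$ we always assume
\[
K^{-1}\le\lm_i(t),\,m_j\le K,\qquad 0\le k_{ij},\,\tau_{ij}\le K,\qquad |x(0)|\le K .
\]
The positive constants $C$ and $c$ may change from line to line. Until \S\ref{secLong} they depend only on $K$, $T$, the service and abandonment rates, and the ratios. Initial states are deterministic; random ones are handled by conditioning.

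\section{Representation of the Fluid Limit.}\label{secFluid}

In this section we define the fluid models and relate them to the ODE of \cite{PW13}.

\subsection{The Switching Functions.}

A sharing decision moves the state in the direction $v_{12}\equiv(-1,1,1,0)$ or $v_{21}\equiv(1,-1,0,1)$. In place of the queue differences we use
\[
h_{12}(x)\equiv\min\Big\{y_1-k_{12},\ \frac{y_1-k_{12}-r_{12}y_2}{1+r_{12}}\Big\},\qquad
h_{21}(x)\equiv\min\Big\{y_2-\frac{k_{21}}{r_{21}},\ \frac{r_{21}y_2-k_{21}-y_1}{1+r_{21}}\Big\}.
\]
The function $h_{12}$ has the sign of $y_1-k_{12}-rq_2$, and symmetrically for $h_{21}$. Hence $D_{ij}>0$ if and only if $h_{ij}(\barx^n)>0$. We need two further properties:
\begin{gather}
h_{ij}(x+sv_{ij})=h_{ij}(x)-s,\label{shift}\\
h_{12}(x)+h_{21}(x)\le-\kappa,\qquad \kappa\equiv\frac{k_{12}}{1+r_{12}}+\frac{k_{21}}{1+r_{21}}.\label{gap}
\end{gather}
The first is immediate. For the second, add the first entries of the two minima when $y_1+y_2\le0$. Otherwise add the second entries and use $r_{12}\ge r_{21}$.

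\subsection{The Fluid Models.}

The drift in the absence of sharing is
\[
b(t,x)\equiv\big(\lm_1(t)-\theta_1q_1-\sigma_1(x),\ \lm_2(t)-\theta_2q_2-\sigma_2(x),\ -\mu_{12}z_{12},\ -\mu_{21}z_{21}\big).
\]
We consider right-continuous paths in the state space that satisfy
\begin{equation}\label{eq}
\begin{split}
x(t)&=x(0)+\int_0^tb(s,x(s))\,ds+v_{12}u_{12}(t)+v_{21}u_{21}(t)+w(t),\\
u_{ij}(t)&\equiv\int_0^t\pi_{ij}(s)\sigma_j(x(s))\,ds,\qquad 0\le\pi_{ij}\le1 .
\end{split}
\end{equation}
Direction $(i,j)$ is \emph{off} at time $t$ if $\pi_{ij}(t)=0$. It is \emph{on} if $\pi_{ij}(t)=1$ when $h_{ij}(x(t))>0$ and $\pi_{ij}(t)=0$ when $h_{ij}(x(t))<0$. There are two kinds of model.
\begin{itemize}
\item In the \emph{$(i,j,\rho)$ model}, $0\le\rho\le\infty$, both directions are off before time $\rho$. From then on, $(i,j)$ is on and $(j,i)$ is off.
\item In the \emph{release model}, $\pi_{ij}=1$ when $h_{ij}>0$ and $z_{ji}<\tau_{ji}$, while $\pi_{ij}=0$ when $h_{ij}<0$ or $z_{ji}>\tau_{ji}$. For this model we assume, as proposed in \cite{PW15}, that the thresholds are positive in fluid scale:
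\begin{equation}\label{pos}
\min\{\tau_{12},\ \tau_{21},\ k_{12}+k_{21}\}\ge K^{-1}.
\end{equation}
\end{itemize}
A path obeying these rules is a \emph{solution} if $w=0$, and a \emph{perturbed solution} in general.

\begin{prop}[existence and Lipschitz dependence]\label{prLip}
Each model has a unique solution from every initial state. Let $x$ and $x'$ be perturbed solutions of the same model, with data $p$ and $p'$, and put
\[
\gamma\equiv|x(0)-x'(0)|+|p-p'|+\|w\|_T+\|w'\|_T .
\]
Then $\|x-x'\|_T+\sum_{(i,j)}\|u_{ij}-u_{ij}'\|_T\le C\gamma$. For the release model we require $\gamma\le c$ in this bound.
\end{prop}

We write $x^{ij,\rho}$ for the solution of the $(i,j,\rho)$ model, and $x^{12}\equiv x^{12,0}$. We write $x^0$ for the solution without sharing ($\rho=\infty$), which describes two separate Erlang-A systems.

\subsection{The AP in Closed Form.}\label{secAP}

We will often use the fact that a Lipschitz function has derivative zero almost everywhere on each of its level sets. For $x^{12}$ it gives, at almost every time with $h_{12}=0$,
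\begin{equation}\label{pi}
\pi_{12}\,\sigma_2=\frac{b_1-rb_2}{1+r}\quad\text{if }y_2>0,\qquad\qquad \pi_{12}\,\sigma_2=b_1\quad\text{if }y_2\le0 .
\end{equation}
The FTSP of \cite{PW13} is a Markov process $D$ with jumps $\pm1$ and $\pm r$. Its rates are constant on each of the half-lines $(-\infty,0]$ and $(0,\infty)$, where its drifts are
\[
\delta_-\equiv b_1-rb_2\qquad\text{and}\qquad\delta_+\equiv\delta_--(1+r)\sigma_2 ,
\]
respectively. The first formula in \eqref{pi} therefore reads $\pi_{12}=\delta_-/(\delta_--\delta_+)$.

\begin{lemma}[time average of the FTSP]
If $\delta_->0>\delta_+$, then for every real $r>0$ the fraction of $[0,s]$ on which $D>0$ converges to $\delta_-/(\delta_--\delta_+)$ w.p.1 as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $G(s)$ be the time spent above $0$. Then $D(s)=D(0)+\delta_+G(s)+\delta_-(s-G(s))+M(s)$, where the martingale $M$ is $o(s)$ w.p.1. Since the last time that $D$ changed half-lines, its drift has pointed toward $0$. Hence $|D(s)|\le|D(0)|+1+r+2\|M\|_s=o(s)$. Now divide the identity by $s$.
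\end{proof}

For rational $r$ this time average is the stationary probability used in \cite{PW13}. Thus, when $k_{12}=0$ and $z_{21}=0$, the path $x^{12}$ solves the ODE of \cite{PW13} as long as $y_1,y_2\ge0$. That last condition can fail.

\begin{example}[idleness during an overload]\label{exIdle}
Let $m_j=\mu_{jj}=\theta_j=r_{ij}=1$, $\mu_{12}=\mu_{21}=0.2$, $\lm_1=1.2$ and $\lm_2=0.5$. Let $x(0)=(0.01,0.01,0,0)$ and $k_{ij}=0$. The overload conditions in Assumption 3.1 of \cite{PW13} read $0.2>0.1$ and $0.2>0$. Since $\delta_-=0.7$ and $\delta_+=-1.3$ at $x(0)$, the initial state is also admissible there.

Along $x^{12}$ we have $y_1\ge0$ and $z_{12}(t)\le t$. While $y_2\ge0$, whatever the value of $\pi_{12}$,
\[
\dot y_1+\dot y_2=-0.3+0.8z_{12}-y_1-y_2\le-0.3+0.8t .
\]
If $y_2\ge0$ held on $[0,0.1]$, this would give $y_1+y_2\le-0.006$ at time $0.1$, which is impossible. So a positive fraction of pool 2 becomes idle. By Corollary \ref{cor}(a) below, the stochastic systems do the same, whereas Theorem 4.1 of \cite{PW13} asserts that the pool stays full.
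\end{example}

\section{Main Results.}\label{secMain}

We state the finite-horizon results for FQR-T in \S\ref{secFinite}, the long-run results in \S\ref{secUnif}, and the result for FQR-ART in \S\ref{secART}.

\subsection{The Fluid Limit.}\label{secFinite}

The first theorem concerns a single system. Its fluid paths use that system's own data and initial state.

\begin{theorem}[error bounds from every initial state]\label{thBound}
Under FQR-T, the following hold for all $n$ and all $0<\ep\le1$.

\emph{(a)} With no further assumption,
\[
P\Big(\inf_{(i,j),\,\rho}\|\barx^n-x^{ij,\rho}\|_T>\ep\Big)\le Ce^{-cn\ep^2}.
\]

\emph{(b)} Suppose that $Z_{21}(0)=0$, and let $\Delta\equiv\inf_{t\le T}\max\{z_{12}(t),-h_{21}(x^{12}(t))\}$, computed along $x^{12}$. Then
\[
P\big(\|\barx^n-x^{12}\|_T>\ep\big)\le Ce^{-cn\ep^2}+\min\big\{Ce^{-cn\Delta^2},\ (1-e^{-\mu_{12}T})^{Z_{12}(0)}\big\}.
\]
\end{theorem}

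Now consider a sequence of FQR-T systems with $\barx^n(0)\to x(0)$ and with data $p^n\to p$ for every $T$. We label the classes so that $Z^n_{21}(0)=0$. Let $x\equiv x^{12}$ and $x^0$ be the solutions for $(p,x(0))$. Let $x^n$ and $x^{0,n}$ be the corresponding solutions for $(p^n,\barx^n(0))$. Define
\[
t_{ij}\equiv\inf\{t\ge0:h_{ij}(x^0(t))>0\}.
\]
Either of the following conditions fixes the direction of sharing.
\begin{itemize}
\item[(C1)] Sharing is already under way: $Z^n_{12}(0)\to\infty$.
\item[(C2)] The opposite threshold is not reached first: $\sqrt n\,\sup_{t\le t_0}h^n_{21}(x^{0,n}(t))\to-\infty$ for some $t_0>t_{12}$. If $t_{12}=\infty$, we require this for every finite $t_0$.
\end{itemize}

\begin{theorem}[FWLLN with the optimal rate]\label{thFWLLN}
Under \emph{(C1)} or \emph{(C2)}, for every $T>0$,
\[
\|\barx^n-x^n\|_T=O_P(n^{-1/2})\qquad\text{and}\qquad\|x^n-x\|_T\le C\big(|p^n-p|+|\barx^n(0)-x(0)|\big).
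\]
In particular, $\barx^n\Rightarrow x$ uniformly on bounded intervals. In the same sense, the scaled counts of arrivals, service completions and abandonments converge to the integrals of their fluid rates, and
\[
\Theta^n(t)\equiv\int_0^t1_{\{D^n_{12}(s)>0\}}\,ds\Rightarrow\int_0^t\pi_{12}(s)\,ds .
\]
No deterministic paths $\tilde x^n$ satisfy $\|\barx^n-\tilde x^n\|_T=o_P(n^{-1/2})$.
\end{theorem}

\begin{coro}[two sufficient conditions]\label{cor}
Let the thresholds satisfy $k^n_{ij}\to0$ and $\sqrt n\,k^n_{ij}\to\infty$, as in \cite{PW13}.

\emph{(a)} Condition \emph{(C2)} holds under Assumptions 3.1 and 3.2 of \cite{PW13}, for all real ratios. We use only the following consequences of those assumptions. The rates are constant, $\lm_1>\mu_{11}m_1$, and both pools start full. In addition, either $q_1(0)>rq_2(0)$, or else $D^n_{12}(0)$ is bounded and $\delta_->0$ at $x(0)$.

\emph{(b)} Let the limiting arrival rates be piecewise constant, and let $Z^n_{12}(0)=Z^n_{21}(0)=0$. Suppose that the arrival rates, staffing levels and initial states differ from their limits by $o(k^n_{12}\wedge k^n_{21})$. Then, for every load and every $x(0)$, condition \emph{(C2)} holds after relabeling the classes if necessary.
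\end{coro}

Part (a) proves the conjecture of \cite{PW13}. Part (b) covers the situation for which FQR-T was designed, in which an overload strikes a system in normal operation.

\begin{remark}[some condition is needed]
Suppose that $Z^n_{12}(0)=1$ and $h_{21}(x(0))>0$. The single shared customer blocks help from pool 1 for an exponential time $R$. By Proposition \ref{prLip} and Lemma \ref{lmNoise}, the limit on a short initial interval is the random path $x^{21,R}$. So the family of paths in Theorem \ref{thBound}(a) cannot be replaced by a single path.
\end{remark}

\subsection{Uniformity in Time.}\label{secUnif}

For constant arrival rates, put $a_i\equiv\lm_i-\mu_{ii}m_i$, $q_i^a\equiv a_i^+/\theta_i$ and $g_i(y)\equiv\theta_iy^+-\mu_{ii}y^-$. The function
\[
\phi(z)\equiv\frac{a_1-\mu_{12}z}{\theta_1}-\frac{r(a_2+\mu_{22}z)^+}{\theta_2}
\]
is strictly decreasing. Let $z^*$ be the point of $[0,m_2]$ nearest to its root. Define $x^*\equiv(y_1^*,y_2^*,z^*,0)$ by
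\[
g_1(y_1^*)=a_1-\mu_{12}z^*,\qquad g_2(y_2^*)=a_2+\mu_{22}z^*.
\]
Let $x^a$ be the point obtained by putting $0$ in place of $z^*$. We have $z^*>0$ if and only if $q_1^a>rq_2^a$.

\begin{theorem}[uniformity in time]\label{thLong}
In the setting of Theorem \ref{thFWLLN}, suppose that the arrival rates are constant, $k^n_{ij}\to0$ and $q_1^a>rq_2^a$.

\emph{(a)} $\|\barx^n-x\|_{T_n}\Rightarrow0$ if and only if $\log(1+T_n)=o(n)$.

\emph{(b)} $\sup_{t\ge0}P(|\barx^n(t)-x(t)|>\ep)\to0$ for every $\ep>0$.

\emph{(c)} If $\phi(m_2)\ne0$, then
\[
\lim_{L\to\infty}\ \limsup_{n\to\infty}\ \sup_{t\ge0}\ P\big(\sqrt n\,|\barx^n(t)-x^n(t)|>L\big)=0 .
\]
\end{theorem}

Letting $t\to\infty$ in (b) gives the limit interchange of \cite{PW13}, without the assumption that pool 2 becomes overloaded. Part (c) likewise places the stationary state within $O_P(n^{-1/2})$ of $\lim_{t\to\infty}x^n(t)$. The excluded case $\phi(m_2)=0$ is the one in which the target ratio requires exactly all of pool 2.

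\subsection{Release Thresholds.}\label{secART}

\begin{theorem}[FWLLN for FQR-ART]\label{thART}
Assume \eqref{pos}. Let $x$ solve the release model with the data and initial state of system $n$. Then, for all $n$, all arrival rates and all initial states,
\[
P(\|\barx^n-x\|_T>\ep)\le Ce^{-cn\ep^2},\qquad0<\ep\le1 .
\]
Consequently, if the data and initial states converge, then $\barx^n$ converges to the solution of the limiting release model.
\end{theorem}

\subsection{Overview of the Proofs.}

In \S\ref{secCompare} we represent $\barx^n$ as a perturbed solution, and prove Proposition \ref{prLip} and Theorem \ref{thART}. In \S\ref{secDirection} we control the direction of sharing, which gives Theorems \ref{thBound} and \ref{thFWLLN} and Corollary \ref{cor}. In \S\ref{secLong} we establish stability of the fluid model and prove Theorem \ref{thLong}.

\section{The Pathwise Comparison.}\label{secCompare}

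\subsection{Representation of $\barx^n$.}

The chain has twelve types of transition. These are an arrival or an abandonment in either class, and the four kinds of service completion, each with or without a sharing decision. As in \cite{EK86,PTW07}, write the count of type $l$ as $N_l(n\Lambda_l(t))$. Here the $N_l$ are independent rate-1 Poisson processes and $n\Lambda_l$ is the integrated rate. Define the \emph{noise}
\[
\eta\equiv\sum_l\big\|n^{-1}N_l(n\Lambda_l)-\Lambda_l\big\|_T .
\]
A completion in pool $j$ without sharing lowers $Y_j$ by one. It also lowers $Z_{ij}$ if the departing customer is of class $i$. A sharing decision adds $v_{ij}$ to that jump. Hence $\barx^n$ satisfies \eqref{eq} with $\|w\|_T\le\eta$, where $\pi_{ij}(t)$ is the indicator that a pool-$j$ agent would take a class-$i$ customer at time $t$. This representation, and the next lemma, also hold for the systems that follow the $(i,j,\rho)$ rules.

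\begin{lemma}[noise bound]\label{lmNoise}
$P(\eta\ge\ep)\le Ce^{-cn\ep^2}$ for $0<\ep\le1$.
\end{lemma}

\begin{proof}
The exponential maximal inequality for a Poisson process gives
\[
P\Big(\sup_{s\le nL}|N_l(s)-s|\ge n\ep\Big)\le2\exp\{-n\ep^2/(2L+\ep)\}.
\]
First apply it to the arrivals. Outside an event of probability $Ce^{-cn}$, both scaled queues then stay below $K+KT+1$, so that $\Lambda_l(T)\le C$ for all $l$. Now apply it to each type with $L=C$.
\end{proof}

We also record a consequence of \eqref{eq}. By variation of constants, for $s\le t\le T$,
\begin{equation}\label{voc}
\Big|z_{ij}(t)-e^{-\mu_{ij}(t-s)}z_{ij}(s)-\int_s^te^{-\mu_{ij}(t-a)}\,du_{ij}(a)\Big|\le4\|w\|_T .
\end{equation}

\subsection{The Comparison Lemma.}

\begin{lemma}[comparison]\label{lmComp}
Let $x$ and $x'$ satisfy \eqref{eq} on $[0,T]$, with $\pi_{21}=\pi'_{21}=0$ and $\gamma$ as in Proposition \ref{prLip}. Suppose that, outside a set $B$ of times with Lebesgue measure $|B|$,
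\begin{equation}\label{mono}
(\pi_{12}-\pi'_{12})\big(h_{12}(x)-h'_{12}(x')\big)\ge0 .
\end{equation}
Then $\|x-x'\|_T+\|u_{12}-u'_{12}\|_T\le C(\gamma+|B|)$.
\end{lemma}

\begin{proof}
We omit the subscript $12$. Put $\xi\equiv x-vu$, $\xi'\equiv x'-vu'$ and $J(t)\equiv\int_0^t|x-x'|\,ds$. The functions $b$, $\sigma_2$ and $h$ are Lipschitz in the state and the parameters. Hence
\[
\|\xi-\xi'\|_t\le C(\gamma+J(t))\qquad\text{and}\qquad\alpha\equiv\|h(\xi)-h'(\xi')\|_t\le C(\gamma+J(t)).
\]
Suppose that $u(t)-u'(t)>\alpha$. Let $s<t$ be the last time at which the continuous function $u-u'$ equals $\alpha$. On $(s,t]$, \eqref{shift} gives
\[
h(x)-h'(x')=h(\xi)-h'(\xi')-(u-u')<0 .
\]
By \eqref{mono}, $\pi\le\pi'$ on $(s,t]\setminus B$, and so $\dot u-\dot u'\le|\sigma_2(x)-\sigma_2'(x')|$ there. On $B$ we have $\dot u-\dot u'\le C$. Integrating from $s$ to $t$, and then exchanging the two paths, we obtain
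\[
|u(t)-u'(t)|\le C(\gamma+|B|+J(t)).
\]
The same bound then holds for $|x(t)-x'(t)|$, and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Proofs of Proposition \ref{prLip} and Theorem \ref{thART}.}

\emph{The $(i,j,\rho)$ models.} Condition \eqref{mono} holds whenever direction $(1,2)$ is on for both paths or off for both. So Lemma \ref{lmComp}, or its mirror image, applies with $B$ empty.

\emph{The release model.} Let $\gamma\le1$. By Gronwall's inequality both paths are bounded by $C$. Each therefore moves by at most $C(\ell+\gamma)$ during an interval $I\equiv[s,s+\ell]$. Suppose that $|x(s)-x'(s)|\le\gamma_1$, where $\gamma_1\ge\gamma$.

By \eqref{gap} and symmetry we may assume that $h_{21}(x(s))\le-\kappa/2$, and $\kappa\ge c$ by \eqref{pos}. If $\ell$ and $\gamma_1$ are below a suitable constant, then $h_{21}(x)$ and $h'_{21}(x')$ are negative throughout $I$. Thus $\pi_{21}=\pi'_{21}=0$ on $I$.

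Let $\zeta(t)\equiv z_{21}(s)e^{-\mu_{21}(t-s)}$. By \eqref{voc}, both $z_{21}-\tau_{21}$ and $z'_{21}-\tau'_{21}$ are within $C_1\gamma_1$ of $\zeta-\tau_{21}$ on $I$, for some constant $C_1$. Take
\[
B\equiv\{t\in I:|\zeta(t)-\tau_{21}|\le C_1\gamma_1\}.
\]
Outside $B$, direction $(1,2)$ is on for both paths or off for both. On $B$, the function $\zeta$ decreases at rate at least $\mu_{21}\tau_{21}/2$ if $\gamma_1$ is small, so $|B|\le C\gamma_1$. Lemma \ref{lmComp} now bounds the discrepancies on $I$ by $C\gamma_1$. Iterating over $\lceil T/\ell\rceil$ intervals proves the estimate for $\gamma\le c$.

\emph{Existence and uniqueness.} Uniqueness is the case $\gamma=0$. For existence, run stochastic systems under the rule in question, with data and initial states converging to the given ones. By Lemma \ref{lmNoise} we can choose one sample path from each system so that $\eta\to0$. These paths and their functions $u_{ij}$ form a Cauchy sequence, by the estimate just proved.

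The limit lies in the state space and has $0\le\dot u_{ij}\le\sigma_j(x)$, so it satisfies \eqref{eq} with $w=0$. Every state-dependent constraint on $\pi_{ij}$ is triggered by strict inequalities, so it passes to the uniform limit. This proves Proposition \ref{prLip}.

Under FQR-ART, $\barx^n$ is a perturbed solution of the release model. Hence $\|\barx^n-x\|_T\le C\eta$ whenever $\eta\le c$, and Lemma \ref{lmNoise} gives Theorem \ref{thART}.\qed

\section{The Direction of Sharing.}\label{secDirection}

\subsection{Proof of Theorem \ref{thBound}.}

(a) Let $\mu\equiv\mu_{12}\vee\mu_{21}$. Let $\rho$ be the first time at which $(Z_{12}+Z_{21})/n>4e^{\mu T}\eta$, with $\rho\equiv T$ if this does not happen on $[0,T]$. The argument is pathwise, so $\rho$ need not be a stopping time. By \eqref{voc},
\[
u_{12}(\rho)+u_{21}(\rho)\le C\eta .
\]
If $\rho<T$, then exactly one of $Z_{12}(\rho)$ and $Z_{21}(\rho)$ is positive, say the first. By \eqref{voc} again, $Z_{12}>0$ on $[\rho,T]$. On that interval $Z_{21}=0$, direction $(1,2)$ is on, and direction $(2,1)$ is off.

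Absorb the sharing before time $\rho$ into $w$. Then $\barx^n$ is a perturbed solution of the $(1,2,\rho)$ model with $\|w\|_T\le C\eta$. Proposition \ref{prLip} and Lemma \ref{lmNoise} give (a).

(b) Let $S$ be the first time at which $Z_{12}=0$ and $D_{21}>0$. Up to time $S$, the process is a perturbed solution of the $(1,2,0)$ model, so
\[
\|\barx^n-x^{12}\|_{S\wedge T}\le C\eta .
\]
It remains to bound $P(S\le T)$. If $S\le T$, this estimate at time $S$ shows that $z_{12}(S)$ and $-h_{21}(x^{12}(S))$ are both at most $C\eta$. Thus $\Delta\le C\eta$, which has probability at most $Ce^{-cn\Delta^2}$. The event $S\le T$ also requires each of the $Z_{12}(0)$ initial shared customers to finish by time $T$. That gives the other bound.\qed

\subsection{Proof of Theorem \ref{thFWLLN}.}

\emph{The rate.} The bound on $x^n-x$ is Proposition \ref{prLip}. The bound on $\barx^n-x^n$ follows from Theorem \ref{thBound}(b) once we know that $P(S\le T)\to0$. This is immediate under (C1). Under (C2) we show that $\sqrt n\,\Delta_n\to\infty$.

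Let $z^n_{12}$ and $u^n_{12}$ belong to the fluid path $x^n$. Regard $x^n$ as a perturbed solution of the model without sharing. Proposition \ref{prLip} and \eqref{voc} give
\[
|x^n(t)-x^{0,n}(t)|\le Cu^n_{12}(t)\le Cz^n_{12}(t).
\]
Consequently,
\[
\max\{z^n_{12}(t),-h^n_{21}(x^n(t))\}\ge-c\,h^n_{21}(x^{0,n}(t)),
\]
and (C2) takes care of the times $t\le t_0$. This suffices if $t_{12}=\infty$.

Now let $t_{12}<t_0$. Note that $\sigma_2(x(t))>0$ for $t>0$. Indeed, whenever $y_2<0$, the busy mass $m_2+y_2$ has derivative at least $K^{-1}-C(m_2+y_2)$. If $u_{12}(t_0)$ were zero, then $x=x^0$ on $[0,t_0]$. There would then be a subinterval with $h_{12}>0$, on which $\dot u_{12}=\sigma_2>0$. Hence $u_{12}(t_0)>0$. Since $u^n_{12}(t_0)\to u_{12}(t_0)$, \eqref{voc} keeps $z^n_{12}$ bounded away from $0$ on $[t_0,T]$ for all large $n$.

\emph{The other processes.} Each scaled count differs from its integrated rate by at most $\eta$, so it converges. Let $U^n$ be the function $u_{12}$ associated with $\barx^n$. It converges uniformly to $u_{12}$ in probability, by Proposition \ref{prLip}. On $\{S>T\}$, for $0<s\le t\le T$,
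\[
\Theta^n(t)-\Theta^n(s)-\int_s^t\pi_{12}\,da
=\int_s^t\frac{d(U^n-u_{12})}{\sigma_2(x)}+\int_s^t\frac{\sigma_2(x)-\sigma^n_2(\barx^n)}{\sigma_2(x)}\,d\Theta^n .
\]
The function $1/\sigma_2(x(\cdot))$ is Lipschitz on $[s,T]$. After an integration by parts in the first integral, both terms tend to zero uniformly in $t$. The interval $[0,s]$ contributes at most $s$, which is arbitrary.

\emph{Optimality.} Let $M^n$ be the martingale part of the scaled number of class-1 customers in the system. Its jumps have size $1/n$, and
\[
n\langle M^n\rangle(t)\Rightarrow\int_0^t(\lm_1+\theta_1q_1+\mu_{11}z_{11}+\mu_{12}z_{12})\,ds>0 .
\]
By the martingale central limit theorem \cite[Theorem 7.1.4]{EK86}, $\sqrt n\,M^n(T)$ has a nondegenerate normal limit. Sharing decisions do not change the number of class-1 customers. So $M^n(T)$ is a Lipschitz functional of the path $\barx^n$, uniformly in $n$. If $\barx^n$ were within $o_P(n^{-1/2})$ of a deterministic path, then $\sqrt n\,M^n(T)$ would be within $o_P(1)$ of a constant. This is a contradiction.\qed

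\subsection{Proof of Corollary \ref{cor}.}

(a) Consider the two affine functions whose minimum is $h^n_{12}$, evaluated along $x^{0,n}$. If $q_1(0)>rq_2(0)$, both start from positive limits.

In the other case, both start at or above $-O(1/n)$. Near time $0$, the second has derivative close to $\delta_-/(1+r)>0$. The first either starts from the positive limit $q_1(0)$, or has derivative close to $\lm_1-\mu_{11}m_1>0$.

In all cases $t_{12}=0$, and $h^n_{12}(x^{0,n})\ge-O(1/n)$ on a fixed interval $[0,t_0]$. By \eqref{gap}, $h^n_{21}(x^{0,n})\le-\kappa^n+O(1/n)$ there. This gives (C2), because $\sqrt n\,\kappa^n\to\infty$.

(b) While the rates are constant, the coordinate $y_i$ of $x^0$ solves $\dot y_i=a_i-g_i(y_i)$. It is therefore analytic on a right neighborhood of each time. If $t_{12}<\infty$, it follows that $h_{12}(x^0)>0$ immediately after $t_{12}$, and then $t_{21}\ne t_{12}$ by \eqref{gap}.

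After relabeling, we may thus assume that $t_{12}<t_{21}$ or that both are infinite. For any $t_0<t_{21}$ we have $h_{21}(x^0)\le0$ on $[0,t_0]$. Also $h^n_{21}\le h_{21}-k^n_{21}/(1+r_{21})$. Since the thresholds do not enter the model without sharing, $\|x^{0,n}-x^0\|_{t_0}=o(k^n_{21})$. Together these give (C2).\qed

\section{Long-Run Behavior.}\label{secLong}

In this section the arrival rates are constant and the limiting data $p$ have $k_{ij}=0$. Constants may depend on $p$ and on the bounded sets under consideration, but not on $n$ or the time horizon. We write $z\equiv z_{12}$ and $u\equiv u_{12}$.

Every solution satisfies $\dot y_i\le\lm_i-\theta_iq_i$, and so it is bounded uniformly in time. Without sharing, $z_{ij}$ decays exponentially and $\dot y_j=a_j-g_j(y_j)+(\mu_{jj}-\mu_{ij})z_{ij}$. Therefore
\begin{equation}\label{alone}
|x^0(t)-x^a|\le Ce^{-ct}|x^0(0)-x^a| .
\end{equation}

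\subsection{Stability of the Fluid Model.}

\begin{lemma}[global attraction]\label{lmAttr}
For every load, $x^{12}(t)\to x^*$ as $t\to\infty$, uniformly over bounded sets of initial states with $z_{21}(0)=0$. In particular, $x^*$ is a constant solution.
\end{lemma}

\begin{proof}
We have $\dot y_1=a_1-g_1(y_1)-\dot u$, and $\dot u=0$ when $y_1<0$.

If $a_1\le0$, then $\dot q_1\le-\theta_1q_1-\dot u$ almost everywhere. Hence $u(\infty)-u(t)\le q_1(t)\le Ce^{-\theta_1t}$. Treating the remaining sharing as a perturbation, Proposition \ref{prLip} and \eqref{alone} give convergence to $x^a=x^*$.

From now on let $a_1>0$. Then $y_1\ge0$ after time $t_1\equiv m_1/a_1$, and we consider only such times. The function $d\equiv q_1-rq_2$ has the sign of $h_{12}$.

\emph{Step One: a Lyapunov function.} Define
\begin{align*}
F_1&\equiv a_1-\theta_1q_1-\mu_{12}z=\dot q_1+\dot z,\\
F_2&\equiv\lm_2-\theta_2q_2-\mu_{22}z_{22}=\dot q_2+\dot z_{22}=\dot y_2-\dot z ,
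\end{align*}
and
\[
V\equiv\frac{F_1^2}{2(\theta_1+\mu_{12})}+\frac{rF_2^2}{2(\theta_2+\mu_{22})}+\Phi,\qquad\Phi\equiv\mu_{22}z_{22}d^++\mu_{12}zd^- .
\]
We have $\dot F_1=-\theta_1\dot q_1-\mu_{12}\dot z$ and $\dot F_2=-\theta_2\dot q_2-\mu_{22}\dot z_{22}$. Also $\dot q_2\dot z_{22}=-\dot q_2\dot z$ almost everywhere, since $z+z_{22}=m_2$ when $q_2>0$. It follows that $\dot V=-E+\dot\Phi-\dot z\dot d$, where
\[
E\equiv\frac{\theta_1\dot q_1^2+\mu_{12}\dot z^2}{\theta_1+\mu_{12}}+r\,\frac{\theta_2\dot q_2^2+\mu_{22}\dot z_{22}^2}{\theta_2+\mu_{22}}\ \ge\ c\,(F_1^2+F_2^2+\dot z^2).
\]
When $d>0$ we have $\dot z=\mu_{22}z_{22}$, and when $d<0$ we have $\dot z=-\mu_{12}z$. Thus, almost everywhere,
\[
\dot\Phi-\dot z\dot d=\begin{cases}
0,&d=0,\\
-\mu_{12}\Phi,&d<0,\\
-\mu_{22}\Phi,&d>0,\ y_2\ge0,\\
\mu_{22}F_2\,d,&d>0,\ y_2<0 .
\end{cases}
\]
In the last case $F_2+\dot z=\lm_2$, so $E$ is bounded below. As $\Phi$ is bounded, $E\ge c\Phi$ in that case. Altogether,
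\begin{equation}\label{Vdot}
\dot V\le-cV+CF_2^+\,1_{\{d>0,\ y_2<0\}} .
\end{equation}

\emph{Step Two: idle periods.} An idle period is a maximal interval on which $y_2<0$. During it, $\dot F_2=-\mu_{22}F_2$. So a period that began by time $t_1$ contributes at most $Ce^{-\mu_{22}t}$ to \eqref{Vdot}. A period that begins at $s>t_1$ with $F_2(s)\le0$ contributes nothing.

Suppose instead that $s>t_1$ and $F_2(s)>0$. We claim that $d=0$ throughout the period. Since $y_2(s)=0$ and $\dot y_2=F_2+\dot z$, the inequality $\dot z<-F_2$ holds on a set of positive measure in every right neighborhood of $s$. At such times $d=q_1=0$, because $\dot z\ge0$ when $d>0$. At almost all of them $\dot q_1=0$, and so $\dot z=a_1-\mu_{12}z$. By continuity, $q_1(s)=0$ and $\mu_{12}z(s)\ge a_1+F_2(s)>a_1$.

As long as $\mu_{12}z>a_1$ during the period, we have $\dot q_1\le a_1-\sigma_2<0$ wherever $q_1>0$. Hence $q_1$ stays at $0$ and $\dot z=a_1-\mu_{12}z$. That equation preserves the inequality $\mu_{12}z>a_1$, which proves the claim.

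We conclude that $\dot V\le-cV+Ce^{-\mu_{22}t}$. So $V\to0$ uniformly over bounded sets of initial states.

\emph{Step Three: the zero of $V$.} If $V=0$, then $\theta_1q_1=a_1-\mu_{12}z$ and $g_2(y_2)=a_2+\mu_{22}z$, so $d=\phi(z)$. If $\phi(z)<0$, then $\Phi=0$ forces $z=0$. If $\phi(z)>0$, it forces $z_{22}=0$, whence $q_2=\lm_2/\theta_2>0$ and $z=m_2$. In all cases $z=z^*$. Thus $x^*$ is the only zero of the continuous function $V$, and compactness gives the convergence. By Proposition \ref{prLip}, the limit of a solution is itself a constant solution.
\end{proof}

For the rest of this section we assume that $q_1^a>rq_2^a$, so that $z^*>0$. A \emph{solution} now means a solution of the $(1,2,0)$ model with $z_{21}=0$.

\begin{lemma}[local contraction]\label{lmContr}
If $\phi(m_2)\ne0$, then there is $\delta_0>0$ with the following property. Let two solutions have the same constant data within $\delta_0$ of $p$, and let them stay within $\delta_0$ of $x^*$. Then
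\[
|x(t)-x'(t)|\le Ce^{-ct}|x(0)-x'(0)| .
\]
\end{lemma}

\begin{proof}
If $\phi(m_2)>0$, then $h_{12}$, $y_1$ and $y_2$ are positive near $x^*$. The difference $x-x'$ solves a triangular linear system with eigenvalues $-\theta_1$, $-\theta_2$ and $-\mu_{22}$, which gives the bound.

If $\phi(m_2)<0$, then $h_{12}(x^*)=0$ and $b(x^*)=-\mu_{12}z^*v_{12}$. Moreover $0<\mu_{12}z^*<\sigma_2(x^*)$, because $z^*>0$ and $z^*_{22}>0$. Near $x^*$, both affine functions defining $h_{12}$ have derivative close to $\mu_{12}z^*-\pi_{12}\sigma_2(x^*)$. So $|h_{12}|$ decreases at rate at least $c$ until it reaches $0$, and then it stays there. For small $\delta_0$, both paths have $q_1=y_1=k_{12}+rq_2$ from time $1$ on. Proposition \ref{prLip} covers the interval $[0,1]$.

Let hats denote differences between the two paths, and put
\[
W\equiv\frac{(\hat q_1+\hat z)^2}{2(\theta_1+\mu_{12})}+\frac{r(\hat q_2+\hat z_{22})^2}{2(\theta_2+\mu_{22})}.
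\]
Using the formulas for $F_1$ and $F_2$, together with $\hat q_1=r\hat q_2$, we obtain
\[
\dot W\le-c(\hat q_1^2+\hat z^2+\hat q_2^2+\hat z_{22}^2)-r\hat q_2(\hat z+\hat z_{22}).
\]
Both $q_2$ and $z+z_{22}=m_2-y_2^-$ are nondecreasing functions of $y_2$. So $\hat q_2(\hat z+\hat z_{22})\ge0$, and $\dot W\le-cW$.

Finally, the two quantities squared in $W$ add up to $r\hat q_2+\hat y_2$, whose absolute value is at least $|\hat y_2|$. They therefore control $\hat y_2$, then $\hat y_1$, and then $\hat z$. Thus $W$ is comparable to $|x-x'|^2$.
\end{proof}

\subsection{Trapping and Recovery.}

\begin{lemma}[trapping and recovery]\label{lmTrap}
\emph{(i)} For each $\delta>0$ there is $\delta'>0$ such that the following holds for all large $n$ and all initial states within $\delta'$ of $x^*$. The solution with data $p^n$ stays within $\delta$ of $x^*$ forever. The process $\barx^n$ does so on $[0,T]$, except with probability at most $C(1+T)e^{-cn}$.

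\emph{(ii)} For each $\delta'>0$, the process $\barx^n$ comes within $\delta'$ of $x^*$ before time $C\log n$ with probability tending to $1$, uniformly over bounded sets of initial states.
\end{lemma}

\begin{proof}
(i) We may assume that $\delta<z^*$. By Lemma \ref{lmAttr} and Proposition \ref{prLip}, there are $\delta'$ and $T_1$ with this property: solutions with data $p$ that start within $2\delta'$ of $x^*$ stay within $\delta/2$, and are within $\delta'/2$ at time $T_1$.

Until $\barx^n$ leaves the $\delta$-neighborhood we have $Z_{12}>0$, so $\barx^n$ is a perturbed solution. Consider a time block of length $T_1$ that starts within $\delta'$ of $x^*$. If $n$ is large and the noise on the block is below a small constant, Proposition \ref{prLip} shows that the path stays within $\delta$ and ends within $\delta'$. Now apply the Markov property, Lemma \ref{lmNoise} and a union bound over the blocks. The case of zero noise gives the claim for the fluid solution.

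(ii) Since $q_1^a>rq_2^a$, there is a neighborhood $\mathcal N$ of $x^a$ on which $h^n_{12}\ge c$ and $h^n_{21}\le-c$ for all large $n$. We proceed in three stages, using the strong Markov property at the relevant hitting times.

First, we show that the process comes close to $x^*$ or to $x^a$ in bounded time. Take $T_2$ large, and use the time $\rho$ from the proof of Theorem \ref{thBound}(a), with horizon $2T_2$. If $\rho\ge T_2$, then $\barx^n(T_2)$ is close to $x^a$ with probability tending to $1$, by \eqref{alone}. Otherwise, after time $\rho$ the process is a perturbed solution with sharing in one direction only, and no customers shared in the other. By Lemma \ref{lmAttr} and its mirror image, it is then close to $x^*$ or to $x^a$ at time $\rho+T_2$. The mirror image has limit $x^a$ because $q_1^a>r_{21}q_2^a$.

Second, suppose that the process is close to $x^a$ with $Z_{21}>0$. No new sharing occurs while it is in $\mathcal N$ and $Z_{21}>0$. By \eqref{alone}, the block argument of (i) keeps it in $\mathcal N$ until $Z_{21}$ vanishes or $2\mu_{21}^{-1}\log n$ time units have passed, with probability tending to $1$. The $O(n)$ shared customers all finish within that time, again with probability tending to $1$.

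Third, suppose that the process is in $\mathcal N$ with $Z_{21}=0$. The solution from this state has $h^n_{12}\ge c$ and $h^n_{21}\le-c$ for a fixed positive time, during which $z_{12}$ reaches a fixed positive level. So the quantity $\Delta$ in Theorem \ref{thBound}(b) is bounded below on every fixed horizon. That theorem, Proposition \ref{prLip} and Lemma \ref{lmAttr} bring $\barx^n$ within $\delta'$ of $x^*$ in bounded time.
\end{proof}

\subsection{Proof of Theorem \ref{thLong}.}

Fix $\delta>0$ and take $\delta'$ from Lemma \ref{lmTrap}(i). Choose $T_0$ so that $|x(t)-x^*|\le\delta'/2$ for $t\ge T_0$. By Theorem \ref{thFWLLN}, $x^n(T_0)$ and $\barx^n(T_0)$ are within $\delta'$ of $x^*$ with probability tending to $1$.

(a) If $\log(1+T_n)=o(n)$, then Lemma \ref{lmTrap}(i) keeps $\barx^n$ within $\delta$ of $x^*$ on $[T_0,T_n]$, with probability tending to $1$. Since $\delta$ is arbitrary, the convergence follows.

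Conversely, suppose that $T_n\ge e^{\beta n}$ along a subsequence, with $\beta>0$. Let $\ep$ be small. From any state within distance $1$ of $x^*$, the next $\lceil4\ep n\rceil$ transitions are all class-1 arrivals with probability at least $c^{\lceil4\ep n\rceil}$, where $c\in(0,1)$ does not depend on $\ep$. Given this, they take less than unit time with probability at least $1/2$.

Such a run raises $Y_1/n$ by at least $4\ep$. Once $x$ is within $\ep/2$ of $x^*$, this is incompatible with $|\barx^n-x|\le\ep$. Applying the Markov property at integer times, we get
\[
P(\|\barx^n-x\|_{T_n}\le\ep)\le\big(1-\tfrac12c^{\lceil4\ep n\rceil}\big)^{T_n-O(1)} .
\]
The right side tends to $0$ along the subsequence if $4\ep\log(1/c)<\beta$.

(b) Let $t_n\equiv\log^2n$. Part (a) covers $t\le t_n$, so let $t>t_n$. Queue $i$ is stochastically dominated by an infinite-server queue with arrival rate $n\lm^n_i$ and service rate $\theta_i$. Hence $\barx^n(t-t_n)$ lies in a fixed bounded set with probability tending to $1$, uniformly in $t$. By both parts of Lemma \ref{lmTrap}, $\barx^n$ then stays within $\delta$ of $x^*$ on $[t-t_n/2,t]$. This too holds with probability tending to $1$, uniformly in $t$, and (b) follows.

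(c) By Lemma \ref{lmTrap}(i), we can take $\delta$ so small that solutions with data $p^n$ starting within $\delta$ of $x^*$ stay within $\delta_0$. Choose $T_1$ so that the factor $Ce^{-cT_1}$ in Lemma \ref{lmContr} is at most $1/2$.

Theorem \ref{thFWLLN} covers $t\le T_0$. For $T_0<t\le t_n$ put $s\equiv T_0$, and for $t>t_n$ put $s\equiv t-t_n/2$. We have shown that $\barx^n$ and $x^n$ both stay within $\delta$ of $x^*$ on $[s,t]$, with probability tending to $1$ uniformly in $t$. We work on this event.

Divide $[s,t]$ into $N$ blocks of length $T_1$, followed by one shorter block. Let $e_l$ be the value of $|\barx^n-x^n|$ at the start of block $l$, and let $\eta_l$ be the noise on that block. Compare both paths with the solution restarted from the state of $\barx^n$ at the start of the block. Proposition \ref{prLip} and Lemma \ref{lmContr} give $e_{l+1}\le e_l/2+C\eta_l$. Therefore
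\[
|\barx^n(t)-x^n(t)|\le C\,2^{-N}e_0+C\sum_{l=0}^N2^{-(N-l)}\eta_l .
\]
By Lemma \ref{lmNoise}, all the $\eta_l$ are at most $1$ with probability tending to $1$. On the event that block $l$ starts within $\delta$ of $x^*$, the conditional mean of $\eta_l\wedge1$ is at most $Cn^{-1/2}$. Markov's inequality thus shows that the sum is $O_P(n^{-1/2})$, uniformly in $t$.

If $s=T_0$, then $e_0=O_P(n^{-1/2})$ by Theorem \ref{thFWLLN}. Otherwise $e_0\le2\delta$ and $2^{-N}=o(n^{-1/2})$. This proves (c).\qed

\section{Conclusion and Further Research.}

We have proved the FWLLN for the X model with arbitrary queue ratios and loads, and have shown that its error is of exact order $n^{-1/2}$. The FTSP enters the limit only through its two drifts. This explains why the arithmetic nature of the ratio plays no role.

\emph{Further Research.} Three questions are not settled here. First, when $\phi(m_2)=0$ we obtain convergence uniformly in time, but the rate $n^{-1/2}$ only on bounded intervals. Second, when (C1) and (C2) both fail, Theorem \ref{thBound}(a) lists the possible limit paths, but we do not identify the law of the direction and starting time of sharing in general. Third, we keep the staffing fixed and make sharing decisions only at service completions. We therefore do not cover the time-varying staffing of \cite{PW15}, the spare-capacity rule of \cite{PW16}, or rules that send arrivals to idle agents in the other pool.

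\end{document}
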